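# A Short Proof of the Tight Lower Bound for Independent Set Parameterized by Rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergougnoux, Korhonen, and Nederlof [STACS 2023] proved that the Exponential Time Hypothesis (ETH) rules out $2^{o(w^2)}n^{O(1)}$ time algorithms for Independent Set on $n$-vertex graphs of linear rank-width $w$. We give a short proof of this theorem. We arrange the variables of a formula in a square matrix, create one clique per column and one clique per clause, and join the cliques by a single rule. The proof needs no weights, no copies of the assignment, and no counting of neighborhoods. The same reduction gives Molter's version of the bound, which assumes only $\mathrm{FPT}\ne\mathrm{W}[1]$.

## 1 Introduction

Rank-width, due to Oum and Seymour [10], measures how well a graph decomposes along cuts whose adjacency matrices have small rank over $\mathbb F_2$. Bui-Xuan, Telle, and Vatshelle [3] solved Independent Set in time $2^{O(\mathrm{rw}^2)}n^{O(1)}$ on graphs of rank-width $\mathrm{rw}$. Bergougnoux, Korhonen, and Nederlof [2] showed that the square in the exponent is necessary under ETH [7]. Their bound holds even for linear rank-width $\mathrm{lrw}$, which is never smaller than $\mathrm{rw}$.

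**Theorem 1.1** ([2]). *If Independent Set can be solved in time $2^{o(\mathrm{lrw}^2)}n^{O(1)}$ on $n$-vertex graphs of linear rank-width $\mathrm{lrw}$, then ETH is false.*

We derive this theorem from the following unconditional reduction, in which clauses may have any length.

**Theorem 1.2.** *Given a CNF formula $\varphi$ with $k^2$ variables and $m\ge1$ clauses, one can construct in time $(2^km)^{O(1)}$ a graph $G$ with at most $(m+1)k2^k$ vertices and a permutation of $V(G)$ of width at most $2k+1$, such that $\varphi$ is satisfiable if and only if $G$ has an independent set of size $k+m$.*

A refutation of ETH has recently been announced (see the account in [1]). We make no use of it. If it is correct, the content of Theorem 1.1 lies in the reduction and in what that reduction gives under weaker hypotheses. Molter [9] proved such a statement, and we recover it from Theorem 1.2 as well.

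**Theorem 1.3** ([9]). *Let $g:\mathbb Z_{\ge0}\to\mathbb Z_{\ge1}$ be computable, non-decreasing, and unbounded. If Independent Set can be solved in time $2^{\mathrm{lrw}^2/g(\mathrm{lrw})}n^{O(1)}$, then $\mathrm{FPT}=\mathrm{W}[1]$.*

**Earlier proofs.** The reduction in [2] gives each clause a triangle and a complete copy of the assignment, stored row by row in $k$ cliques. A shared set of $2^{2k}$ vertices forces the copies to agree. This step rests on two lemmas about matrices in echelon form, which show that different assignments have different neighborhoods in the shared set and that these neighborhoods have equal size. It also needs vertex weights, which a second reduction removes.

Molter's construction, going by the outline in [9], also has copies of the assignment, a shared set that forces them to agree, and separate literal vertices. Liu and Meng [8] prove the analogous bound for Dominating Set. They too keep one copy per clause, and they compare consecutive copies with an equality gadget.

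**Our Method.** We store the assignment only once, *by columns*. Each clause then names a single *row* that satisfies it. A row and a column share exactly one entry, so they conflict exactly when two bits differ. Over $\mathbb F_2$ this test is the sum of the two bits, and therefore the matrix of all conflicts has rank at most $2k$. A row that conflicts with none of the stored columns is a row of the stored assignment, so there are no copies to synchronize.

Several ingredients come from earlier work. The square arrangement of the variables, the cliques of row assignments, and the use of inner products in $\mathbb F_2^{2k}$ are from [2]. Our conflict rule is the case where $t$ is a unit vector of the test $\langle x,t\rangle\ne p_a$ used in the equality gadget of [8]. Cliques of partial assignments joined by conflict edges are classical [5, 6]. Our contribution is to let $k$ column cliques choose the assignment, so that one clique per clause does the rest.

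**Organization.** Section 2 fixes notation. Section 3 contains the complete proofs of Theorems 1.2 and 1.1. Section 4 deduces Theorem 1.3, and Section 5 closes with some remarks.

## 2 Notation

We write $[k]=\{1,\dots,k\}$, and $e_1,\dots,e_k$ for the unit vectors of $\mathbb F_2^k$. All ranks are taken over $\mathbb F_2$.

**Problem Statements.** Independent Set asks for a largest set of pairwise non-adjacent vertices in a graph. From ETH we need only that satisfiability of 3-CNF formulas with $N$ variables and $m$ clauses cannot be decided in time $2^{o(N)}(N+m)^{O(1)}$.

**Width parameters.** For disjoint sets $X,Y\subseteq V(G)$, let $M_G(X,Y)$ be the submatrix of the adjacency matrix of $G$ with rows $X$ and columns $Y$. Let $\overline X=V(G)\setminus X$. The *width* of a permutation of $V(G)$ is the largest rank of $M_G(X,\overline X)$ over its prefixes $X$. The *linear rank-width* $\mathrm{lrw}(G)$ is the smallest width of a permutation of $V(G)$.

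## 3 Reduction for Independent Set

Let $\varphi$ have clauses $C_1,\dots,C_m$ and variables $v_{i,j}$ for $i,j\in[k]$. An assignment is a matrix $Z\in\mathbb F_2^{k\times k}$, where $Z_{i,j}$ is the value of $v_{i,j}$.

For $i\in[k]$ and $x\in\mathbb F_2^k$, we say that $(i,x)$ *satisfies* a clause if setting $(v_{i,1},\dots,v_{i,k})=x$ makes one of its literals true. Thus $Z$ satisfies a clause if and only if, for some $i$, the pair formed by $i$ and the $i$-th row of $Z$ satisfies it.

**The construction.** The vertex set of $G$ is the disjoint union of the following $k+m$ cliques:

$$
\begin{aligned}
B_j&=\{\,b_{j,y} \mid y\in\mathbb F_2^k\,\} &&\text{for } j\in[k],\\
A_h&=\{\,a^h_{i,x} \mid (i,x)\text{ satisfies }C_h\,\} &&\text{for } h\in[m].
\end{aligned}
$$

The vertex $b_{j,y}$ stands for "column $j$ is $y$", and $a^h_{i,x}$ stands for "row $i$ is $x$". The only edges outside the cliques are the *conflict edges*, which join two statements that disagree about the entry $(i,j)$:

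$$
b_{j,y}\text{ is adjacent to }a^h_{i,x}\quad\Longleftrightarrow\quad y_i\ne x_j .
$$

Each $B_j$ has $2^k$ vertices and each $A_h$ has at most $k2^k$. So $G$ has at most $(m+1)k2^k$ vertices and can be built in time $(2^km)^{O(1)}$.

**Lemma 3.1.** *If $\varphi$ is satisfiable, then $G$ has an independent set of size $k+m$.*

*Proof.* Let $Z$ satisfy $\varphi$. From each $B_j$, take the vertex $b_{j,y}$ where $y$ is column $j$ of $Z$. From each $A_h$, take one vertex $a^h_{i,x}$ where $x$ is row $i$ of $Z$. Such a vertex exists because $Z$ satisfies $C_h$. These $k+m$ vertices lie in different cliques. No conflict edge joins two of them, since $y_i=Z_{i,j}=x_j$ for every chosen $b_{j,y}$ and $a^h_{i,x}$. ∎

**Lemma 3.2.** *If $G$ has an independent set of size $k+m$, then $\varphi$ is satisfiable.*

*Proof.* Such a set $I$ has exactly one vertex in each of the $k+m$ cliques. Let $Z$ be the matrix whose column $j$ is the vector $y$ with $b_{j,y}\in I$. Consider a clause $C_h$, and let $a^h_{i,x}$ be the vertex of $I$ in $A_h$. For every $j$, this vertex is non-adjacent to the vertex of $I$ in $B_j$, so $x_j=Z_{i,j}$. Hence $x$ is row $i$ of $Z$. Since $(i,x)$ satisfies $C_h$, so does $Z$. ∎

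**Lemma 3.3.** *Any permutation of $V(G)$ that lists the cliques one after another in the order $B_1,\dots,B_k,A_1,\dots,A_m$ has width at most $2k+1$.*

*Proof.* Let $B=\bigcup_jB_j$ and $A=\bigcup_hA_h$. The entry of $M_G(B,A)$ indexed by $b_{j,y}$ and $a^h_{i,x}$ is

$$
y_i+x_j=\big\langle (y,e_j),\,(e_i,x)\big\rangle ,
$$

an inner product in $\mathbb F_2^{2k}$. So $M_G(B,A)$ is the product of a $|B|\times2k$ matrix and a $2k\times|A|$ matrix, and its rank is at most $2k$.

Let $X$ be a prefix. Write $M_G(X,\overline X)=M_1+M_2$, where $M_1$ records the conflict edges and $M_2$ the edges inside the cliques. Since $B$ precedes $A$, every conflict edge crossing the cut has its $B$-end in $X$. So $M_1$ is a submatrix of $M_G(B,A)$ padded with zero rows and columns, and it has rank at most $2k$. At most one of the cliques meets both $X$ and $\overline X$. So $M_2$ is zero apart from at most one all-ones block, and it has rank at most $1$. The sum has rank at most $2k+1$. ∎

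The three lemmas prove Theorem 1.2.

*Proof of Theorem 1.1.* Suppose that Independent Set can be solved in time $2^{f(\mathrm{lrw})}n^{O(1)}$ with $f(w)=o(w^2)$. Replacing $f(w)$ by $\max_{u\le w}f(u)$, we may assume that $f$ is non-decreasing.

Given a 3-CNF formula with $N$ variables and $m$ clauses, let $k=\lceil\sqrt N\rceil$ and add unused variables until there are $k^2$. Building the graph of Theorem 1.2 and running the algorithm on it decides satisfiability in time

$$
2^{f(2k+1)}\,(2^km)^{O(1)}=2^{o(N)}\,m^{O(1)} .
$$

Hence ETH is false. ∎

## 4 The Lower Bound under FPT ≠ W[1]

We combine Theorem 1.2 with the usual binary encoding of Clique as a CNF formula. The Clique problem asks whether a graph $H$ has $t$ pairwise adjacent vertices. It is W[1]-complete when parameterized by $t$ [4].

*Proof of Theorem 1.3.* Let $H$ have $r\ge2$ vertices and let $t\ge2$. Put $\ell=\lceil\log_2r\rceil$, and give the vertices of $H$ distinct names in $\{0,1\}^\ell$. Take $t$ blocks of $\ell$ variables each.

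Consider any two blocks and any strings $\alpha,\beta\in\{0,1\}^\ell$ that are not the names of two adjacent vertices. Add the clause that is false exactly when the first block equals $\alpha$ and the second equals $\beta$. The resulting formula has at most $t^24^\ell$ clauses. It is satisfied exactly when the blocks name $t$ pairwise adjacent, and hence distinct, vertices.

Pad the formula to $k^2$ variables, where $k=\lceil\sqrt{t\ell}\rceil$, and apply Theorem 1.2. Since $k\le t+\ell$, both the size of $G$ and the time to build it are at most $2^{O(t)}r^{O(1)}$. Its linear rank-width $w$ satisfies $w\le2k+1\le6\sqrt{t\ell}$.

Let $c(t)$ be the least integer with $g(c(t))\ge t$. The function $c$ is computable. If $w<c(t)$, then $w^2/g(w)\le c(t)^2$. Otherwise $w^2/g(w)\le w^2/t\le36\ell$. The assumed algorithm therefore solves Clique in time $2^{c(t)^2+O(t)}r^{O(1)}$, which gives $\mathrm{FPT}=\mathrm{W}[1]$. ∎

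## 5 Concluding Remarks

Theorem 1.2 outputs the permutation together with the graph. The lower bounds therefore also hold for algorithms that receive a permutation and whose running time is measured by its width. They hold for rank-width as well, since $\mathrm{rw}\le\mathrm{lrw}$. In [2], the bounds for Maximum Induced Matching and Feedback Vertex Set are obtained from Theorem 1.1 by a separate reduction, which we leave unchanged.

The reduction also keeps track of the constant in the exponent. For a fixed $c>0$, a $2^{c\cdot\mathrm{lrw}^2}n^{O(1)}$ time algorithm for Independent Set would decide CNF formulas with $N$ variables and $m$ clauses in time $2^{4cN+O(\sqrt N)}m^{O(1)}$. So any $c<1/4$ would give an exponential improvement over exhaustive search for CNF formulas with polynomially many clauses of arbitrary length.
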